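\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Cl}{\mathcal{C}}
\begin{document}

\title{A Euclidean percolation model with freely adjustable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work studies bond percolation on the hypercubic lattice, in any dimension $d\ge2$, when the transition is retarded by erasing bonds on the boundaries of nested cells. The erasing rule is monotone and is the same at all scales. It leads to exact recurrence maps, of the kind Andrade and Herrmann obtained on the diamond hierarchical lattice, and to exponents that vary continuously. We prove that the pairs of finite exponents produced by such rules are exactly those with $d\nu>2$ and $0<\beta<(d-1)\nu$, and that hyperscaling holds. Other choices of the erasing probabilities give transitions of infinite order. If each cell carries one more bit, the order parameter jumps at the threshold, while the correlation length diverges with any prescribed $\nu>2/d$. In all cases the threshold can be placed anywhere between its usual value and 1, and the fraction of erased bonds can be arbitrarily small.
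\end{abstract}

\maketitle

\section{Introduction}

Rules that hinder the growth of large clusters can postpone the percolation transition and make it much steeper \cite{Achlioptas,Cho}. How far they can change its nature is a harder question, since few of them can be solved. The best known example, explosive percolation, was first believed to be discontinuous and was later proved to be continuous \cite{RW}.

Andrade and Herrmann \cite{AH} found a solvable case on the diamond hierarchical lattice (DHL). They erased percolating configurations with fixed probabilities at each generation, and obtained exponents $\nu$ and $\beta$ that depend continuously on these probabilities. Their solution uses the fact that a unit of the DHL meets its surroundings at only two sites, and for the square lattice it is an approximation. Its extreme cases are also degenerate. In one of their families, the density of the largest cluster slowly tends to zero as the lattice grows. In the other, $\nu=\infty$ and $\beta=0$ are reached only when the threshold has moved to $p=1$.

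Hierarchical lattices are now understood in much greater detail. The exponents of independent percolation have been established for the DHL \cite{HK} and for general seed graphs \cite{Alves,Neroli}. Essential singularities \cite{Hasegawa} and discontinuities \cite{BSZ,BH} have been found in several hierarchical geometries. For long range correlations, the prediction $\nu=2/a$ \cite{WH} has been proved for the metric graph free field \cite{DPR,Chalhoub}. There $\beta=1$, and the decay exponent $a$ is fixed by the graph. Varying exponents also arise from long range bonds \cite{Hutchcroft} and from coloring planar critical clusters \cite{KL}. We know of no earlier model on $\Zd$ in which $\nu$ and $\beta$ are shown to be independently adjustable.

The present work carries the erasing strategy to $\Zd$ without approximation, and determines its range. Let $p_B$ be the threshold of ordinary bond percolation in dimension $d\ge2$, and choose any $p_c\in(p_B,1)$. We prove that a monotone, scale invariant rule, which erases an arbitrarily small fraction of the bonds, can move the transition to $p_c$ and give it each of the following forms.

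i) A continuous transition with any exponents satisfying
\begin{equation}\label{region}
d\nu>2,\qquad 0<\beta<(d-1)\nu .
\end{equation}
The scaling and hyperscaling relations hold. Within the class of rules of Sec.~II, no other pair with finite $\nu$ occurs.

ii) A transition of infinite order. For any given integer $k\ge1$, the order parameter is $\theta=\exp[-(c+o(1))(p-p_c)^{-2k}]$ as $p\downarrow p_c$, with $c>0$.

iii) A discontinuous transition, with $\theta(p_c)>0$ and $\theta=0$ below $p_c$. It has any prescribed $\nu>2/d$, and $\gamma=d\nu$.

The limits in Eq.~(\ref{region}) are familiar. The first is the strict form of the bound of Chayes, Chayes, Fisher and Spencer \cite{CCFS}. The last says that the fractal dimension $d-\beta/\nu$ exceeds that of a line. Result i) shows that everything between these limits occurs.

Several ingredients are borrowed. Erasing at each generation is the idea of Ref.~\cite{AH}, and the maps are cell renormalizations in the sense of Ref.~\cite{RKS}. Their fixed points were studied in reliability theory \cite{MS}, and random mixtures of cell rules appear in Ref.~\cite{SB}. Random nested grids are a known source of invariant percolation processes \cite{HM}. The tolerance of one defective subcell is adapted from fractal percolation \cite{CCD}.

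Section II defines the model and derives its recurrence maps. Section III evaluates the exponents and proves results i) and ii). Section IV proves result iii), and Section V contains the conclusions. A connectivity estimate used throughout is proved in the Appendix.

\section{The percolation model}

Choose odd integers $\ell$ and $b\ge5$, and let $n=b^d$. A \emph{cell} of generation $g\ge0$ is a cube with $L_g=\ell b^g$ sites along each side. The cells of each generation tile $\Zd$. A cell of generation $g+1$ is the union of $n$ cells of generation $g$, its \emph{children}, which we label by $Q=\{1,\dots,b\}^d$.

The grid is placed at random. The origin has a uniform position in its cell of generation 0, and each cell containing the origin has a uniform position among the children of the next one. These choices are independent. The law of the grid is then invariant under translations and under the other lattice symmetries.

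Neighboring cells meet along a whole face, so we need a condition that guarantees contact between their clusters. Fix an odd $w$ with $5\le w\le b$. The \emph{window} of a face of $Q$ is the central $(d-1)$-dimensional cube of side $w$ in that face. A subset of $Q$ is \emph{solid} if it is connected and contains more than half of every window. Solid sets in two adjacent cells therefore contain a pair of adjacent children. A solid set $S$ is \emph{robust} if $S\setminus\{v\}$ contains a solid set for every $v\in S$.

An \emph{erasing rule} is a random map $K$ on the subsets of $Q$. Its law must be invariant under the symmetries of the cube, and we require that:

i) $K(X)\subset X$, and $K(X)$ is empty or robust;

ii) $K(X)\subset K(X')$ whenever $X\subset X'$;

iii) $K(Q)=Q$.

Now occupy the bonds of $\Zd$ independently with probability $p$. Let $N$ be the number of occupied bonds among the $M$ bonds inside a cell of generation 0. The cell is \emph{active} if $N+U\ge T$, where $U$ is an independent uniform number in $[0,1]$ and $T$ is a constant.

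Each cell of higher generation draws an independent copy of $K$. If $X$ is the set of its active children, those in $K(X)$ are \emph{kept}, and the cell is active if $K(X)\ne\emptyset$. Finally, \emph{all bonds between a cell that is not kept and its complement are erased}.

Only bonds between different cells of generation 0 can be erased, and these form a fraction $1/\ell$ of the lattice. By condition ii), the final configuration is an increasing function of the initial one. Hence the probability $\theta(p)$ that the cluster $\Cl$ of the origin is infinite is nondecreasing.

Let $p_g=1-q_g$ be the probability that a cell of generation $g$ is active. Different cells of one generation are independent, so that
\begin{equation}\label{map}
p_{g+1}=f(p_g),\qquad f(z)=\Pb_z\big(K(X)\ne\emptyset\big),
\end{equation}
where under $\Pb_z$ each child belongs to $X$ independently with probability $z$. The polynomial $f$ is increasing.

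We consider rules for which there is a $z_*\in(0,1)$ such that
\begin{equation}\label{adm}
f(z)<z\ \text{on }(0,z_*),\quad f(z)>z\ \text{on }(z_*,1),
\end{equation}
and for which $f'(1)<1$. We call them \emph{admissible}. The constant $T$ is chosen so that $p_0=z_*$ at $p=p_c$. This is possible because $p_0$ varies continuously from 1 to 0 with $T$. Moreover $dp_0/dp>0$, since $p_0$ is the mean of a nonconstant, nondecreasing function of $N$.

To describe the clusters we introduce the \emph{core} of a cell. In generation 0, it is the cell itself if this is active, and is empty otherwise. In later generations, it is the union of the cores of the kept children. By induction, the core of an active cell reaches all its faces. Bonds with both ends in one core are never erased.

Let $G$ be the largest $g\ge1$ for which the origin belongs to the core of its cell of generation $g$. We set $G=0$ if there is no such $g$, and allow $G=\infty$. If $G$ is finite, the cell of generation $G$ around the origin is not kept, so it contains $\Cl$. Also, for $1\le g\le G$, each site of $\Cl$ lies in the core of its own cell of generation $g$. Otherwise, an erased boundary would separate it from the origin.

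Cores thus bound the clusters from above. For the opposite bound, let $\mathcal F$ denote the knowledge of the grid, of the activities in generation 0 and of all the maps $K$. We prove in the Appendix that, if $\ell$ is large enough and $p$ is close to $p_c$,
\begin{equation}\label{conn}
\Pb(x\leftrightarrow y\mid\mathcal F)\ge c>0
\end{equation}
for any two sites $x,y$ of the same core, whatever its generation. From now on $\ell$ is fixed at such a value.

The positive constants $c$ and $C$ may depend on the model and on the order of a moment, but not on $p$, on the generation or on the distance. The symbol $\asymp$ means that a ratio stays between two such constants.

Let $Z_g$ be the number of cells of generation 0 in the core of a cell of generation $g$, conditioned to be active. Given $X$, the interiors of the active children are independent of each other and of $K$. Hence $Z_g$ is the population of a branching process with offspring numbers between $b$ and $n$. Its mean is
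\begin{equation}\label{mass}
m_g=\prod_{j<g}\mu(p_j),\qquad \mu(z)=\frac{\Eb_z|K(X)|}{f(z)} .
\end{equation}

The higher moments satisfy
\begin{equation}\label{mom}
m_g^k\le\Eb Z_g^k\le Cm_g^k\qquad(k\ge1).
\end{equation}
The lower bound is Jensen's inequality. For the upper bound, let $W_j$ be the population after $j$ steps divided by its mean, which is at least $b^j$. A sum of $I$ independent, bounded and centered variables has $L^k$ norm at most $C\sqrt I$. Therefore $\|W_{j+1}-W_j\|_k\le Cb^{-j/2}\|W_j\|_{k/2}^{1/2}$ for $k\ge2$. Summing over $j$ proves the bound successively for $k=2,4,8,\dots$

Let $Y_g$ be the number of cells of generation 0 in the core of the cell of generation $g\ge1$ that contains the origin. As the origin is uniformly placed, any function $\Phi\ge0$ obeys
\begin{equation}\label{bias}
\Eb[\Phi(Y_g);G\ge g]=n^{-g}p_g\,\Eb[Z_g\Phi(Z_g)] .
\end{equation}
Taking $\Phi=1$, we obtain the second recurrence map,
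\begin{equation}\label{Pg}
P_g\equiv\Pb(G\ge g)=p_0\prod_{j<g}\omega(p_j),
\end{equation}
where $\omega(z)=\Eb_z|K(X)|/(nz)$.

This function is the probability that a randomly chosen child is kept, given that it is active. The child is kept if all its siblings are active, and is not kept if none is. A solid set has at least $b$ elements. Consequently
\begin{equation}\label{omega}
\begin{gathered}
z^{n-1}\le\omega(z)\le1-(1-z)^{n-1},\\
z\,\omega(z)\le f(z)\le Cz^b .
\end{gathered}
\end{equation}

\section{Results}

We begin with an arbitrary admissible rule. Put $\varepsilon=p-p_c$, which is assumed small, and
\begin{equation}
\lambda=f'(z_*),\quad \mu_*=\mu(z_*),\quad\omega_*=\omega(z_*)=\mu_*/n .
\end{equation}
Equation (\ref{adm}) gives $\lambda\ge1$, and Eq.~(\ref{omega}) gives $\omega_*<1$.

Fix a small $\zeta>0$. Let $g^\dagger$ be the first generation with $|p_g-z_*|>\zeta$, and let $\xi=L_{g^\dagger}$. Both are infinite at $\varepsilon=0$.

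If $\varepsilon>0$, Eq.~(\ref{adm}) and $f'(1)<1$ imply $q_{g^\dagger+j}\le Ce^{-cj}$. If $\varepsilon<0$, the sequence $p_{g^\dagger+j}$ becomes small after a bounded number of steps, and $f(z)\le Cz^b$ then gives $p_{g^\dagger+j}\le Ce^{-cb^j}$. Equations (\ref{Pg}) and (\ref{omega}) now yield
\begin{equation}\label{after}
\begin{aligned}
P_\infty&\asymp P_{g^\dagger} &&(\varepsilon>0),\\
P_{g^\dagger+j}&\le CP_{g^\dagger}e^{-cb^j}&&(\varepsilon<0).
\end{aligned}
\end{equation}

Suppose that $\lambda>1$. Before $g^\dagger$, each step multiplies $|p_g-z_*|$ by $\lambda+O(|p_g-z_*|)$, a factor larger than $(1+\lambda)/2$. The sum of these distances up to $g^\dagger$ is thus bounded. In products over generations, we may then replace $p_g$ by $z_*$ at the cost of a bounded factor. It follows that $\lambda^{g^\dagger}\asymp1/|\varepsilon|$, and that $P_g\asymp\omega_*^g$ and $m_g\asymp\mu_*^g$ for $g\le g^\dagger+1$. With
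\begin{equation}\label{nudf}
\nu=\frac{\ln b}{\ln\lambda},\qquad d_f=\frac{\ln\mu_*}{\ln b},\qquad\kappa=d-d_f,
\end{equation}
these estimates read
\begin{equation}\label{before}
\xi\asymp|\varepsilon|^{-\nu},\qquad P_g\asymp L_g^{-\kappa},\qquad m_g\asymp L_g^{d_f}.
\end{equation}

Let $R$ be the largest distance from the origin to a site of $\Cl$, in the maximum norm. If $G<g$, then $R<L_g$. If $G\ge g$, the core has a site at distance at least $(L_g-1)/2$, to which Eq.~(\ref{conn}) applies. Hence
\begin{equation}\label{rad}
\Pb(R\ge L_g)\le P_g\le C\,\Pb\big(R\ge\tfrac12(L_g-1)\big).
\end{equation}
Combining this with Eqs.~(\ref{after}) and (\ref{before}), we find for $r\ge1$
\begin{equation}\label{arm}
\begin{aligned}
\Pb(R\ge r)&\asymp r^{-\kappa}&&(r\le\xi),\\
\Pb(R\ge r)&\asymp\xi^{-\kappa}&&(r\ge\xi,\ \varepsilon>0),\\
\Pb(R\ge r)&\le C\xi^{-\kappa}e^{-cr/\xi}&&(r\ge\xi,\ \varepsilon<0).
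\end{aligned}
\end{equation}

So $\xi$ is the correlation length, in the sense that the critical power law ends at this scale on both sides of $p_c$. Below $p_c$, it is also of the order of the moment ratio $\Eb R^{d+1}/\Eb R^d$. Letting $r\to\infty$ shows that the threshold is $p_c$, that $\theta(p_c)=0$, and that $\theta\asymp\varepsilon^{\kappa\nu}$ for $\varepsilon>0$.

We turn to the mass of the cluster. Equations (\ref{mom}) and (\ref{bias}) give $\Eb[Y_g^k;G\ge g]\asymp P_gm_g^k$. On the event $G=g\ge1$ we have $|\Cl|\le\ell^dY_g$. On the event $G\ge g$, Eq.~(\ref{conn}) and Jensen's inequality give $\Eb[|\Cl|^k\mid\mathcal F]\ge cY_g^k$. Therefore, for $\varepsilon<0$ and $k\ge1$,
\[
cP_{g^\dagger}m_{g^\dagger}^k\le\Eb|\Cl|^k\le C+C\sum_{g\ge1}P_gm_g^k .
\]
If $kd_f>\kappa$, the terms of the sum grow geometrically up to $g^\dagger$. Afterwards, they are at most $Cn^{kj}e^{-cb^j}$ times the term of generation $g^\dagger$, with $j=g-g^\dagger$. Thus
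\begin{equation}\label{chi}
\Eb|\Cl|^k\asymp\xi^{kd_f-\kappa}.
\end{equation}

At $p_c$, the size distribution obeys
\begin{equation}\label{tail}
\Pb(|\Cl|\ge V)\asymp V^{-\kappa/d_f}.
\end{equation}
For the upper bound, choose $g$ with $m_g\asymp V$, and $k\ge1$ with $kd_f>\kappa$. The probability is at most $P_g+V^{-k}\Eb[|\Cl|^k;G<g]$, and the same geometric sum bounds this by $CP_g$.

For the lower bound, Eq.~(\ref{bias}) shows that $Y_g\ge m_g/2$ with probability at least $1/2$, given $G\ge g$. By Eq.~(\ref{conn}), the fraction of the core that belongs to $\Cl$ has conditional mean at least $c$. It thus exceeds $c/2$ with probability at least $c/2$. Hence $\Pb(|\Cl|\ge cm_g/4)\ge cP_g/4$, which proves Eq.~(\ref{tail}).

If $2d_f>d$, the critical two point function satisfies
\begin{equation}\label{eta}
\sum_{|x|\le r}\Pb(0\leftrightarrow x)\asymp r^{2d_f-d}.
\end{equation}
To see this, take $L_{g-1}\le r<L_g$ with $g\ge2$. The core of generation $g-1$ gives the lower bound $cP_{g-1}m_{g-1}$. The event $G<g$ contributes at most $CP_gm_g$, as above.

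When $G\ge g$, the sites counted lie in the cores of at most $3^d$ cells of generation $g$. The cell of the origin contributes at most $CP_gm_g$. Each of the others is independent of the event $G\ge g$, and its core has at most $\ell^dm_g$ sites on average. Since $P_gm_g\asymp r^{2d_f-d}$, Eq.~(\ref{eta}) follows.

In the usual notation, we have proved that
\begin{equation}\label{exps}
\begin{aligned}
\beta&=(d-d_f)\nu, &\delta&=d_f/(d-d_f),\\
\gamma&=(2d_f-d)\nu, &2-\eta&=2d_f-d .
\end{aligned}
\end{equation}
Here $\gamma$ refers to $p<p_c$, and $\eta$ is defined through the sum in Eq.~(\ref{eta}). The second line requires $2d_f>d$, which always holds for $d=2$, as we show next. In particular, the relation $d\nu=2\beta+\gamma$, tested numerically for the DHL in Ref.~\cite{AH}, is exact here.

Let us now bound the exponents. Differentiating Eq.~(\ref{map}) gives
\begin{equation}\label{cov}
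z_*(1-z_*)\lambda=\mathrm{Cov}\big(\mathbf 1_{K(X)\ne\emptyset},\,|X|\big).
\end{equation}
The two variables have variances $z_*(1-z_*)$ and $nz_*(1-z_*)$. The Cauchy--Schwarz inequality thus gives $\lambda\le\sqrt n$, as in Refs.~\cite{MS,CCFS}. Equality is impossible, because the first variable takes two values while a nonconstant affine function of $|X|$ takes $n+1$. Hence $d\nu>2$.

Moreover $\mu_*<n$, since $\omega_*<1$. Also $\mu_*>b$, since a nonempty $K(X)$ has at least $b$ elements, and has $n$ elements with positive probability. So $1<d_f<d$, and Eq.~(\ref{region}) holds for every admissible rule with $\lambda>1$.

To construct rules, we need a supply of robust sets. Let $b/w$ be an odd integer, and divide $Q$ into cubic \emph{tiles} of side $w$. A \emph{slice} of a tile is obtained by fixing one coordinate. Let $S_1(X)$ be the union of all slices contained in $X$. Let $S_0(X)$ be the same union, restricted to the tiles in the $d$ central rows of $Q$. Both sets increase with $X$.

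Suppose that every tile has fewer than $w/2$ inactive children. Then more than half of its slices in each direction lie in $X$. Slices of different directions intersect, so their union within a tile is connected. For two adjacent tiles, fix a coordinate along which they are aligned. Some value of it gives a slice in $X$ for both tiles, and these two slices touch. Finally, each window is a face of the last tile of a central row, and the slices cover more than half of it. So $S_0(X)$ and $S_1(X)$ are solid.

Let $w>2t+2$, and let $\mathcal E$ be the family of patterns $X$ with at most $t$ inactive children in every tile. For $X\in\mathcal E$, the set $S_i(X\setminus\{v\})$ is solid and is contained in $S_i(X)\setminus\{v\}$. Thus both sets $S_i(X)$ are robust. Furthermore,
\begin{equation}\label{sizes}
|S_0(X)|\le d\,b\,w^{d-1},\qquad|S_1(X)|\ge n/2 .
\end{equation}

We also need a convenient form of $f$. Let $A_j$ be the probability that a cell is active, given that exactly $j$ children are inactive. With $s=(1-z)/z$,
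\begin{equation}\label{poly}
\begin{gathered}
f(z)-z=z^n\sum_{j=0}^{n-1}e_js^j,\\
e_j=A_j\binom nj-\binom{n-1}j .
\end{gathered}
\end{equation}
Note that $e_0=0$ and $f'(1)=1-e_1$. We write $s_*$ for the value of $s$ at $z_*$.

The simplest example has $b=w=5$ and $t=1$, so that $S_1(X)=X$ on $\mathcal E$. A cell with one inactive child keeps all the others with probability $B$, and a cell with more inactive children keeps none. Then
\begin{equation}\label{Bmodel}
f(z)=z^n+nBz^{n-1}(1-z),
\end{equation}
which is the counterpart of the $B$ model of Ref.~\cite{AH}. For $B>1-1/n$ we have $e_1>0$ and $e_j<0$ for $j\ge2$, so the rule is admissible. Equations (\ref{mass}) and (\ref{cov}) give
\begin{equation}
\mu_*=n-1+z_*^{n-1},\qquad\lambda=n-\frac{1-z_*^{n-1}}{1-z_*}.
\end{equation}
As $B$ decreases to $1-1/n$, $z_*$ increases to 1. Hence $\nu$ and $d_f$ increase continuously, with limits $\infty$ and $d$.

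We now show that every pair in Eq.~(\ref{region}) occurs. Let $\nu>2/d$ and $d_f\in(1,d)$ be given. Choose $a\in(0,1)$ with $(d-a)/2>1/\nu$, an integer $t\ge3d/a$, and $w=2t+3$. Let $b$ be a large odd multiple of $w$, and set
\[
q=b^{-a},\qquad z_*=1-q .
\]
In this construction, probabilities refer to $\Pb_{z_*}$ and constants do not depend on $b$. A union bound over the tiles gives
\begin{equation}
\alpha\equiv\Pb(X\notin\mathcal E)\le Cnq^{t+1}\le Cn^{-2},
\end{equation}
so that $n\alpha/q\to0$ as $b\to\infty$.

Let $D=n-|X|$, and arrange the patterns of $\mathcal E$ in two lists. The first is ordered by increasing $D$. The second starts with the patterns containing a fixed child $v_0$ and continues with the others, each group being ordered by increasing $D$. Every initial segment of either list is closed under enlarging $X$.

For each list, we \emph{accept} patterns from the top until their total probability is exactly $z_*$. The last one is accepted with a suitable probability in $[0,1)$. This is possible because $\alpha<q$, and the pattern $Q$ is always accepted. Let $f_1(z)$ and $f_2(z)$ be the two acceptance probabilities under $\Pb_z$. Both have the fixed point $z_*$.

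To verify Eq.~(\ref{adm}), we use the Kruskal--Katona theorem \cite{KK}. It implies that a family of at least $\binom{n-1}j$ sets of size $j$, with $1\le j\le n-1$, has at least $\binom{n-1}{j-1}$ distinct subsets of size $j-1$.

Leave out the last, partly accepted pattern for the moment. The complements of the accepted patterns are closed under taking subsets. Hence the $e_j$ in Eq.~(\ref{poly}) are integers, and $e_j\ge0$ implies $e_{j-1}\ge0$. The last pattern raises one of these integers by less than 1, which does not change the set of negative coefficients. Also $e_{n-1}=-1$.

There is therefore a $J$ such that $e_j\ge0$ for $j<J$ and $e_j<0$ for $j\ge J$. The sum $\sum_je_js^{j-J}$ vanishes at $s_*$, so it has a positive coefficient, and it is strictly decreasing in $s$. This proves Eq.~(\ref{adm}) for $f_1$ and $f_2$, together with $e_1\ge0$.

The two slopes $\lambda_i=f_i'(z_*)$ are very different. Equation (\ref{cov}) can be written as
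\begin{equation}\label{slope}
z_*q\,\lambda_i=\Eb[D-nq;\ X\text{ is not accepted}].
\end{equation}
For the second list, acceptance differs from the event $v_0\in X$ with probability at most $2\alpha$. That event has slope 1, so $|\lambda_2-1|\le2n\alpha/(z_*q)\to0$.

For the first list, put $\sigma=\sqrt{nz_*q}$, which tends to infinity. By the central limit theorem, $\Pb(D<nq+\sigma)$ has a limit smaller than 1, whereas $z_*\to1$. For large $b$, all patterns of $\mathcal E$ with $D<nq+\sigma$ are therefore accepted. In particular, $e_1=1$. Equation (\ref{slope}) gives $z_*q\lambda_1\ge\sigma(q-\alpha)-n\alpha$, so that $\lambda_1\ge\sigma/2\ge c\,b^{(d-a)/2}$.

Thus $\lambda_2<b^{1/\nu}<\lambda_1$ for large $b$. Let each cell use the first list with probability $A$, and the second otherwise. The map $f=Af_1+(1-A)f_2$ satisfies Eq.~(\ref{adm}) and has $e_1\ge A$. We choose $A\in(0,1)$ so that $\lambda=b^{1/\nu}$.

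It remains to say which children are kept. We set $K(Q)=Q$, and $K(X)=\emptyset$ if $X$ is not accepted. For the other patterns, $K=S_1$ with probability $B$ and $K=S_0$ otherwise. Conjugating $K$ by a uniformly chosen symmetry of the cube makes its law invariant, without changing $f$ or $\mu$.

The map $f$ does not depend on $B$, while $\mu_*$ is affine in $B$. By Eq.~(\ref{sizes}), $\mu_*\ge n/2$ at $B=1$. At $B=0$, we have $\mu_*\le d\,b\,w^{d-1}+nz_*^{n-1}\le Cb$. For large $b$, some value of $B$ therefore gives $\mu_*=b^{d_f}$. This completes the proof of result i).

Finally, we consider the marginal case $\lambda=1$. Let $t=2k+1\ge3$, and take a single tile with $b=w>2t+2$. Each cell draws a uniform number in $[0,1]$. If it has $j\le t$ inactive children and the number is at most $A_j$, it keeps $S_1(X)$. Otherwise it keeps nothing. This is an erasing rule when $1=A_0\ge A_1\ge\dots\ge A_t\ge0$.

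Equation (\ref{poly}) becomes $f(z)-z=z^ns\,[\Pi(s)-H(s)]$, where
\[
\Pi(s)=\sum_{j=1}^te_js^{j-1},\quad H(s)=\sum_{j=t+1}^{n-1}\binom{n-1}js^{j-1}.
\]
Choose a small $s_*>0$, and define the $A_j$ by requiring that $\Pi$ be the Taylor polynomial of $H$ of degree $t-1$ at $s_*$. As $s_*\to0$, all coefficients of $\Pi$ tend to zero, so $A_j\to1-j/n$. The ordering condition is thus satisfied for small $s_*$.

By Taylor's theorem, for each $s\ge0$ there is an $s'$ between $s$ and $s_*$ such that
\begin{equation}
\Pi(s)-H(s)=-H^{(t)}(s')\,(s-s_*)^t/t! .
\end{equation}
Since $H^{(t)}>0$ and $t$ is odd, Eq.~(\ref{adm}) holds and $e_1=\Pi(0)>0$. The rule is admissible, and $f(z)-z$ has a zero of order exactly $t$ at $z_*$.

For $x_g=|p_g-z_*|$ we obtain $x_{g+1}=x_g+hx_g^t+O(x_g^{t+1})$ with $h>0$. Equivalently,
\[
x_g^{-2k}-x_{g+1}^{-2k}=2kh+O(x_g).
\]
For any fixed $\zeta'\in(0,\zeta)$, the number of generations with $\zeta'<x_g\le\zeta$ is bounded as $\varepsilon\to0$. Letting $\zeta'\to0$ afterwards, we find $g^\dagger=(1+o(1))\,x_0^{-2k}/(2kh)$ and $\ln P_{g^\dagger}=(1+o(1))\,g^\dagger\ln\omega_*$.

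Equations (\ref{after}) and (\ref{rad}) did not use $\lambda>1$. They now give
\begin{equation}
\ln\xi=(c+o(1))\,|\varepsilon|^{-2k},\qquad\theta=\xi^{-\kappa+o(1)},
\end{equation}
where $\kappa>0$ and the second relation refers to $\varepsilon>0$. This is result ii). The order parameter is positive for every $p>p_c$ in the infinite lattice, and all its derivatives vanish at $p_c$.

\section{The discontinuous model with a running erasing probability}

Since $\omega_*<1$, no admissible rule has $\theta(p_c)>0$. A jump requires erasing to die out along the critical trajectory, in the spirit of a discontinuity fixed point \cite{NN}. In Eq.~(\ref{Bmodel}), inactive cells die out or proliferate according to whether $n(1-B)$ is smaller or larger than 1. We will let a second bit, which has its own critical point, decide between these two situations.

Take $b=w$, and let each cell be either \emph{marked} or unmarked. A cell of generation 0 is now inactive with a small probability $q_0>0$, independently of the bonds. Independently of this, it is marked with probability $\frac12+\frac14(N/M-p_c)$.

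A cell of higher generation takes the majority mark of its $n$ children with probability $A\in(0,1]$. Otherwise, it copies the mark of a randomly chosen child. The probability $\rho_g$ of a mark starts from $\rho_0=\frac12+\frac\varepsilon4$ and obeys
\[
\rho_{g+1}=(1-A)\rho_g+A\,\Pb\big(\mathrm{Bin}(n,\rho_g)>n/2\big).
\]
This map has attracting fixed points at 0 and 1. Its only other fixed point is $1/2$, with slope
\begin{equation}
\lambda=1-A+A\,n\,2^{1-n}\binom{n-1}{(n-1)/2}>1 .
\end{equation}

Let $h$ be the integer for which $\Lambda\equiv n2^{-h}\in[\frac14,\frac12)$. A cell keeps all its children if all are active, and keeps none if two or more are inactive. If exactly one is inactive, the cell inspects $h$ of the others, chosen at random. It keeps all active children if at least one of those inspected is marked, and keeps none otherwise.

Bonds are erased as before. The model is again monotone, symmetric and scale invariant, and the kept sets are robust. The Appendix shows that Eq.~(\ref{conn}) still holds, and so does Eq.~(\ref{rad}).

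The probability $u_g$ that a cell is active and unmarked lies between $1-\rho_g-q_g$ and $1-\rho_g$. Therefore
\begin{equation}\label{qmap}
\begin{aligned}
q_{g+1}&=nq_g\,u_g^h\,p_g^{n-1-h}+O(q_g^2)\\
&=q_g\big[n(1-\rho_g)^h+O(q_g)\big],
\end{aligned}
\end{equation}
where the error depends only on $n$. The factor $(1-\rho_g)^h$ plays the role of $1-B$. We fix $q_0<1/2$ so small that the error in the bracket is at most $1/8$ whenever $q_g\le q_0$.

Suppose that the cell of generation 0 around the origin is active, as are all siblings of the cells around the origin in generations below $g$. Then $G\ge g$. Conversely, $G\ge g$ requires an active cell of generation $g$. Hence
\begin{equation}\label{sand}
p_0\prod_{j<g}p_j^{n-1}\le P_g\le p_g .
\end{equation}

For $\varepsilon\ge0$ we have $\rho_g\ge1/2$, so that $q_{g+1}\le\frac58q_g$. The infinite product in Eq.~(\ref{sand}) is then positive, and Eq.~(\ref{rad}) gives $\theta(p_c)>0$.

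For $\varepsilon<0$, choose $\zeta>0$ with $n(\frac12+\zeta)^h\le\frac34$. Let $g^\dagger$ be the first generation with $\rho_g<\frac12-\zeta$, and let $g^\ddagger$ be the first with $q_g>q_0$. As in Sec.~III, $\lambda^{g^\dagger}\asymp1/|\varepsilon|$, and the sum of $\frac12-\rho_g$ up to $g^\dagger$ is bounded. In this range, the bracket in Eq.~(\ref{qmap}) lies between $1/8$ and $7/8$. So the sum of the $q_g$ is bounded too, and $q_{g^\dagger}\asymp\Lambda^{g^\dagger}$.

Afterwards, $\rho_{g^\dagger+j}\le Ce^{-cj}$. Within a bounded number of steps, during which $q_g$ changes by a bounded factor, the bracket exceeds 2. It remains above 2 until $g^\ddagger$. Thus $\sum_{g<g^\ddagger}q_g\le C$, and Eq.~(\ref{qmap}) gives
\[
q_g\asymp\Lambda^{g^\dagger}n^{g-g^\dagger}\qquad(g^\dagger\le g\le g^\ddagger).
\]
Since $q_{g^\ddagger}\asymp1$, the length $\xi=L_{g^\ddagger}$ satisfies $\xi\asymp|\varepsilon|^{-\nu}$, with
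\begin{equation}\label{nudisc}
\nu=\frac{\ln b}{\ln\lambda}\left(1+\frac{\ln(1/\Lambda)}{\ln n}\right).
\end{equation}

To follow the flow beyond $g^\ddagger$, note that an active cell has either only active children or at least one marked child. So $p_{g+1}\le p_g^n+n\rho_g$. The sequence $\rho_g$ is decreasing, and $\rho_{g^\ddagger}\to0$ as $\varepsilon\to0$. For small $|\varepsilon|$, $p_g$ therefore falls from below $1-q_0$ to a small fixed level in a bounded number of steps. From there, $p_{g+1}\le np_g^{n-1}$ gives $p_{g^\ddagger+j}\le Ce^{-cb^j}$.

Equation (\ref{sand}) also gives $P_{g^\ddagger}\ge c$. With Eq.~(\ref{rad}), we conclude that
\begin{equation}\label{discR}
\Pb(R\ge\xi/3)\ge c,\qquad\Pb(R\ge r)\le Ce^{-cr/\xi}.
\end{equation}
Hence $\theta=0$ just below $p_c$, and by monotonicity for all $p<p_c$. The order parameter jumps at $p_c$.

The second bound in Eq.~(\ref{discR}) gives $\Eb|\Cl|\le C\xi^d$. For the reverse inequality, let $\tilde Y$ count the cells of generation 0 in the core of a given cell of generation $g=g^\ddagger$, without conditioning. Then $\Eb\tilde Y=n^gP_g$, and Eq.~(\ref{conn}) gives
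\[
\Eb|\Cl|\ge c\,n^{-g}\,\Eb\tilde Y^2\ge c\,n^gP_g^2\ge c\,\xi^d .
\]
Thus $\gamma=d\nu$.

For $A=1$, Stirling's formula gives $\lambda\sim\sqrt{2n/\pi}$, so Eq.~(\ref{nudisc}) tends to $2/d$ as $b\to\infty$. For fixed $b$, it increases continuously to infinity as $A$ decreases to 0. Every $\nu>2/d$ is therefore attained, which proves result iii).

\section{Conclusions}

We have shown that scale invariant erasing, introduced for the DHL in Ref.~\cite{AH}, gives solvable percolation models on $\Zd$ in every dimension $d\ge2$. Two erasing probabilities control $\nu$ and $d_f$ separately. Together with the choice of the cell size, they cover the whole region (\ref{region}), and no admissible rule with finite $\nu$ leaves it. The region includes values such as $\beta>1$ or $0<\gamma<1$, which the mean field bounds forbid for independent percolation \cite{Grimmett}. The two extreme behaviors suggested by the DHL, an infinite $\nu$ and a jump of the order parameter, both occur at thresholds $p_c<1$.

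These results concern dependent percolation, and say nothing about the exponents of the ordinary model. The random grid restores the lattice symmetries in law, but each sample retains its hierarchical order. It would be interesting to know whether the same region can be covered by a rule without a grid, and whether the Potts representation of Ref.~\cite{AH} has a counterpart on $\Zd$.

\section{Appendix}

Here we prove Eq.~(\ref{conn}). Put $p_1=(p_B+p_c)/2$. We first check that, given $\mathcal F$, the bonds in a core dominate independent percolation with parameter $p_1$.

The conditioning keeps different cells of generation 0 independent, and does not affect the bonds between them. In the model of Sec.~II, a core consists of active cells. In each of them, the product law is weighted by a nondecreasing function of $N$. By the Harris inequality \cite{Grimmett}, the weighted law dominates the product law.

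In Sec.~IV, we include in $\mathcal F$ the marks of generation 0 and all random choices of higher generations. The likelihood of either mark is at least $1/4$, and changes by $1/(4M)$ when one bond is switched. Given all other bonds, a bond is thus occupied with probability at least $p(1-1/M)$. This exceeds $p_1$ for large $\ell$ and $p$ close to $p_c$, and revealing the bonds one by one gives the domination.

It now suffices to consider independent percolation with parameter $p_1$ and a fixed core. Write $\ell=2k+1$. Call a cube of side $\ell$ \emph{regular} if one of its clusters joins every pair of opposite faces, and no other cluster in it has diameter $k$ or more. Since $p_1>p_B$, the probability of being regular tends to 1 as $\ell\to\infty$ (Theorem 7.61 of Ref.~\cite{Grimmett}).

A cell of generation 0 is \emph{good} if its translates by $0$, $k$ and $2k$ steps in each positive coordinate direction are regular. For two adjacent good cells, the translates of the first by $0$, $k$, $2k$ and $2k+1$ steps toward the second are regular, and lie in the union of the two cells. Consecutive ones overlap in a slab of at least $k+1$ layers. The crossing cluster of one contains a path across this slab, which must belong to the crossing cluster of the next. So the crossing clusters of adjacent good cells are connected within these two cells.

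Goodness has a fixed range of dependence, measured in cells. By the theorem of Liggett, Schonmann and Stacey \cite{LSS}, such a field dominates an independent one whose density tends to 1 with its own. For large $\ell$, we may therefore declare the cells \emph{faulty} independently with probability $y_0=1/(8n^2)$, in such a way that all other cells are good.

Consider the cell that defines the core, its kept children, their kept children, and so on. Such a cell of generation 0 is \emph{sound} if it is not faulty, and it is then its own \emph{skeleton}. A cell of higher generation is sound if at most one of its kept children is unsound. If none is, we select all the kept children. If one is, we use robustness to select a solid set among the others. The skeleton of the cell is the union of the skeletons of the selected children.

Two adjacent sound cells of the same generation have a pair of adjacent selected children, because both selected sets are solid. By induction, their skeletons contain adjacent cells of generation 0. Solid sets are connected, so a second induction shows that every skeleton is a connected set of good cells.

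Let $y_g$ be the largest probability that one of the cells of generation $g$ under consideration is unsound. Independence gives $y_{g+1}\le n^2y_g^2$, so that $y_g\le8^{-g}y_0$. A given cell of generation 0 in the core belongs to the final skeleton if every larger cell containing it, up to the top one, has only sound kept children. This fails with probability at most $n\sum_gy_g<1/4$.

Hence, with probability at least $1/2$, the cells of generation 0 containing $x$ and $y$ are joined by an occupied path inside the core. This event is increasing. So is the event that all bonds inside these two cells are occupied. The Harris inequality gives Eq.~(\ref{conn}) with $c=p_1^{2M}/2$.

\end{document}
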